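\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Optimal Extreme-PLS and the limits of extreme dimension reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extreme dimension reduction seeks projections of a high-dimensional or functional covariate whose large values predict those of a response. The precision of this prediction is the tail dependence coefficient. The amount of tail dependence that can be recovered in polynomial time is determined, under regular variation and without any regression model. A variant of Extreme-PLS is introduced, in which the tail-moment is truncated and the norm constraint is supplemented by a bound on the rate of false alarms. It is computed by convex optimization and its error bound does not involve the dimension. Under a monotone index model, it is asymptotically optimal among all predictors, with no linearity condition on the covariate. Outside any model, it achieves an explicit function of the tail dependence $c$ of the best projection. Matching NP-hardness results reveal phase transitions at the values $1/2$ and $1$ of the tail-index $\gamma$. For several directions, the explicit function is exactly the best polynomial-time guarantee when $\gamma\le1/2$, and nothing can be guaranteed when $\gamma>1/2$. For one direction with balanced tails, the best guarantee is of order $c^{1/(2\gamma)}$ when $\gamma\le1/2$ and is zero when $\gamma\ge1$. In between, it is exactly the explicit function, which is positive only above a sharp threshold on $c$.
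\end{abstract}

\end{frontmatter}

\section{Introduction}

Supervised dimension reduction replaces a covariate $X$ by a few linear projections, chosen for what they say about a response $Y$. Partial Least Squares (PLS) and Sliced Inverse Regression \citep{Li1991} are the classical examples. Such a reduction is especially needed when only the extreme values of $Y$ matter, since few observations are then informative.

Several notions of tail reduction are available. \citet{Gardes2018} looks for a subspace that determines the extreme conditional quantiles, and \citet{GardesPodgorny2025} for one that determines the conditional tail-index. In both cases the subspace is estimated by a non-convex search. The inverse regression methods of \citet{Aghbalou2024} and \citet{ChenZeng} are fast, but they require a linearity or ellipticity condition on the law of $X$. Extreme-PLS \citep{Bousebata2023} has a closed form, and \citet{GirardPakzad2024} have extended it to functional covariates under the name FEPLS. Its interpretation rests on the inverse model $X=g(Y)\beta+\eps$ with a noise lighter than the signal, so that all the extremes of $X$ point in the single direction $\beta$.

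In their financial application, \citet{GirardPakzad2024} raise the question behind all these methods: does the projection keep what is needed to predict extreme responses? They examine it by an empirical competition. The natural score for such a competition is the tail dependence coefficient $\chi$ between the projection and $Y$, which is the limiting proportion of correct alarms \citep{Verma2024}. \citet{Russell2016} were the first to optimize a measure of tail dependence over linear combinations of covariates, by numerical search. \citet{Talento2025} obtain a closed form for a different criterion, based on second moments. \citet{BobbiaStoev2026} maximize $\chi$ over homogeneous functions of the whole covariate and construct universally consistent estimators. To our knowledge, it has remained unknown whether a projection with a large $\chi$ can be computed in high dimension when one exists. The complexity results available for tail dependence concern another problem, the realizability of a matrix of coefficients \citep{Janssen2023}.

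This question is answered below for regularly varying pairs $(X,Y)$ with an arbitrary angular measure. The starting point is that the rate of false alarms is a convex function of the direction. Maximizing a truncated Extreme-PLS criterion under a bound on this rate is therefore a convex problem. Applied to $X$, it yields one direction; applied to $X\otimes X$, it yields several. Three results are proved. First, if the probability of an extreme response increases with an index of $X$, then the estimator attains the best precision of all measurable predictors. This holds in any separable Hilbert space, without a linearity condition. Second, with no model at all, the estimator achieves an explicit value $\Gamma(c)$ whenever some projection with balanced tails achieves $c$. The third and main result is a converse. Unless $\mathrm{NP}=\mathrm{RP}$, the function $\Gamma$ is \emph{exactly} the best guarantee of any polynomial-time method, for one direction when the tail-index of $\|X\|$ satisfies $1/2<\gamma<1$, and for several directions when $\gamma\le1/2$. For heavier tails, the best guarantee is zero. In the remaining case, one direction and $\gamma\le1/2$, it is determined up to constants. Thus $\gamma=1/2$ and $\gamma=1$, familiar in extreme-value theory as moment conditions, are also the points at which the reduction problem itself changes in difficulty.

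Several tools are borrowed. The convexity of tail scales for $\gamma\le1$ is known in portfolio theory \citep{Mainik2010}, and semidefinite relaxation followed by Gaussian rounding is classical \citep{Nesterov1998}. The first hardness proof uses a two-point inequality and tensor powers, as \citet{Bhaskara2011} do for matrix norms. The second one uses the label cover decoding of \citet{GRSW2016} and \citet{Briet2017}. What is new is the convex criterion, its guarantee, and the angular measures that match this guarantee exactly.

Section~\ref{sec-theo} sets the framework. The estimator is studied in Section~\ref{sec-inf}, first under an index model and then without it. Its optimality is the subject of Section~\ref{sec-opt}. All proofs are postponed to \ref{sec-proofs}.

\section{Theoretical framework}\label{sec-theo}

Let $H$ be a separable Hilbert space, such as $L^2([0,1])$ or $\R^d$, and let $(X,Y)$ be a random pair in $H\times\R$. The covariate is heavy-tailed, in the sense that the survival function of its norm is regularly varying:
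\begin{equation}\label{hyp:rv}
\p(\|X\|>\cdot)\in\RV_{-\al}(+\infty),\qquad \al=1/\gamma,\quad\gamma>0 .
\end{equation}
Let $A$ and $B$ be the survival functions of $\|X\|$ and $Y$, evaluated at $\|X\|$ and $Y$. Ties are broken at random, so that $A$ and $B$ are uniform on $(0,1)$. The extreme event to be predicted is $E_p:=\{B\le p\}$, that is, $Y$ exceeds its quantile of order $1-p$. Write $\omega:=X/\|X\|$, an arbitrary unit vector if $X=0$. On the sphere $\Sp:=\{(\theta,v)\in H\times[0,+\infty):\|\theta\|\vee v=1\}$, define the angle
\[
\vartheta(\omega,x,y):=\Big(\Big(\frac{x\wedge y}{x}\Big)^{\gamma}\omega,\ \Big(\frac{x\wedge y}{y}\Big)^{\gamma}\Big),\qquad x,y>0 .
\]
The only assumption on the dependence is the existence of an angular measure $\Phi$:
\begin{equation}\label{hyp:ang}
\Phi_p:=\frac1p\,\p\big(A\wedge B\le p,\ \vartheta(\omega,A,B)\in\cdot\big)\longrightarrow\Phi\quad\text{weakly on $\Sp$, as }p\to0 .
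\end{equation}
Conditions~\eqref{hyp:rv} and~\eqref{hyp:ang} express the joint regular variation of $X$ and $g(Y)$, where the increasing function $g$ brings $Y$ to the scale of $\|X\|$. They imply
\begin{equation}\label{eq:norm}
\int\|\theta\|^\al\,\dd\Phi=\int v^\al\,\dd\Phi=1 .
\end{equation}
The inverse model of \citet{GirardPakzad2024} corresponds to a Dirac mass at $(\beta,1)$, their product $\kappa\gamma$ being the present $\gamma$. Here $\Phi$ is arbitrary.

Two kinds of reductions are treated together, indexed by an order $\ell\in\{1,2\}$. For $\ell=1$, the parameter $w$ is a direction in $W_1:=H$, its size is $|w|:=\|w\|$, and its score is $s_w(x):=\ip wx$. For $\ell=2$, it belongs to the cone $W_2$ of positive self-adjoint trace-class operators, its size $|w|$ is the trace, and $s_w(x):=\ip{wx}x$. An operator of rank $r$ is a reduction to $r$ directions, since its score has the form $\ip{w_1}x^2+\dots+\ip{w_r}x^2$. Throughout,
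\[
a:=\al/\ell .
\]
An alarm is raised when $s_w(X)$ exceeds its own quantile $q_w(p)$ of order $1-p$.

\begin{defn}[Tail dependence of a reduction]
For $w\in W_\ell$, let $\sigma(w):=\int s_w(\theta)_+^a\,\dd\Phi$. If $\sigma(w)>0$, then
\[
\chi(w):=\lim_{p\to0}\p\big(s_w(X)>q_w(p)\mid E_p\big).
\]
If $\sigma(w)=0$, the upper tail of the score is negligible, and $\chi(w):=0$.
\end{defn}

The total $\sigma(w)$ is the sum of a rate of hits and a rate of false alarms,
\[
h(w):=\int\min\{s_w(\theta)_+^a,\,v^\al\}\,\dd\Phi,\qquad
F(w):=\int\big(s_w(\theta)_+^a-v^\al\big)_+\,\dd\Phi .
\]
Let also $T(w):=\min\{h(w),1-F(w)\}$. Integral formulas such as the next one are known, see \citet{BobbiaStoev2026}.

\begin{Prop}\label{prop:chi}
Assume \eqref{hyp:rv} and \eqref{hyp:ang}. Then $\chi$ is well defined, $\chi(tw)=\chi(w)$ for $t>0$, and $\chi(w)=h(w)=1-F(w)$ whenever $\sigma(w)=1$. Moreover, $\chi(w)\ge T(w)$ for every $w\in W_\ell$.
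\end{Prop}

The function $\chi$ is not concave. Suppose, however, that
\begin{equation}\label{hyp:range}
\ell=1\text{ and }\gamma<1,\qquad\text{or}\qquad \ell=2\text{ and }\gamma\le1/2 .
\end{equation}
Then $F$ is convex, and the truncated tail-moment
\[
J(w):=\int\min\{v^{\al-\ell}s_w(\theta),\,v^\al\}\,\dd\Phi
\]
is concave, with the convention $v^0=1$. The method is based on the convex problems
\begin{equation}\label{eq:program}
\max\{J(w):\ w\in W_\ell,\ F(w)\le f\},\qquad f>0 .
\end{equation}
By \eqref{eq:norm}, $\dd Q:=v^\al\dd\Phi$ is a probability measure. With $u_w:=s_w(\theta/v)$, one has
\begin{equation}\label{eq:Q}
J(w)=\E_Q\min(u_w,1),\qquad h(w)=\E_Q\min\big((u_w)_+^a,1\big).
\end{equation}
The law of $\theta/v$ under $Q$ is the limit law of $X/g(Y)$ given $E_p$. For $\ell=1$, and apart from the truncation, $J$ is thus the FEPLS criterion with test function $1/g$. The essential change is the constraint on $F$, which takes into account the extremes of $X$ that occur without an extreme response.

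\section{Inference and consistency}\label{sec-inf}

Conditions \eqref{hyp:rv}, \eqref{hyp:ang} and \eqref{hyp:range} are in force in this section. Consider $n$ independent observations $(X_i,Y_i)$ of $(X,Y)$, and integers $1\le k\le n$ and $R\ge1$. Let $\hat A_i$ and $\hat B_i$ be the ranks of $\|X_i\|$ and $Y_i$ in decreasing order. In the spirit of \citet{Einmahl2001}, the angular measure is estimated by
\[
\hat\Phi:=\frac1k\sum_{i=1}^n1_{\{\hat A_i\wedge\hat B_i\le k\}}\,\delta_{\vartheta(\omega_i,\hat A_i,\hat B_i)} .
\]
Replacing $\Phi$ by $\hat\Phi$ defines $\hat h$, $\hat F$, $\hat T$ and $\hat J$. The estimator is obtained in two steps.
\begin{enumerate}
\item For each $f\in\{1/k,2/k,\dots,2\}$, compute a point $\hat w_f$ that maximizes $\hat J$, up to an error $1/k$, on the convex set $\{w\in W_\ell:|w|\le R,\ \hat F(w)\le f\}$.
\item Let $\hat w$ maximize $\hat T$ among the points $t\hat w_f$, where $f$ is as above and $t\in\{1/k,2/k,\dots,R\}$.
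\end{enumerate}
Both steps take place in the span of the at most $2k$ selected covariates, and only use their Gram matrix. Given this matrix, they run in time polynomial in $k$ and $R$, for instance by the ellipsoid method \citep{GLS1988}.

Let $\delta(p)$ be the largest change in $h(w)$, $F(w)$ or $J(w)$, over $|w|\le R^2$, when $\Phi$ is replaced by $\Phi_p$. This bias tends to zero with $p$, see Lemma~\ref{lem:emp}. The error term below is
\[
\eps_{n,k}:=R^{2a}k^{-1/2}+\delta(k/n).
\]
For fixed $R$, it vanishes along every intermediate sequence $k\to+\infty$, $k/n\to0$.

\subsection{Consistency under a forward index model}

Suppose that, for some $\beta\in W_\ell$ and some non-decreasing functions $\vfi_p:\R\to[0,1]$,
\begin{equation}\label{eq:model}
\E\big|\p(E_p\mid X)-\vfi_p(s_\beta(X))\big|=o(p)\quad\text{as }p\to0 .
\end{equation}
This is a tail conditional independence condition in the sense of \citet{Aghbalou2024}, with a monotone link. The links are unknown and may change with the level.

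\begin{theorem}\label{th:model}
Assume that \eqref{eq:model} holds with $\sigma(\beta)=1$ and $|\beta|\le R$. Then, for a constant $C$ depending only on $\gamma$,
\[
\E\chi(\hat w)\ge\chi(\beta)-C\eps_{n,k}.
\]
Moreover, no predictor does better than $\beta$: for any Borel sets $\mathcal C_p\subset H$ such that $\p(X\in\mathcal C_p)\le p$,
\[
\limsup_{p\to0}\p(X\in\mathcal C_p\mid E_p)\le\chi(\beta).
\]
\end{theorem}

\begin{Remark}[Rate and assumptions]
If $\delta(p)=O(p^\rho)$ for some $\rho>0$, a suitable $k$ gives the usual extreme-value rate $n^{-\rho/(2\rho+1)}$. There is no linearity, density or eigenvalue condition on $X$, and its variance may be infinite when $\ell=1$. For curves observed on a grid, the results may be applied to the vector of recorded values, and the constants do not depend on the size of the grid.
\end{Remark}

\begin{Remark}[Unknown tail-index]
Suppose $\gamma<1/\ell$, and replace $\gamma$ by an estimator $\hat\gamma$ with values in a compact subset of $(0,1/\ell)$. The integrands in \eqref{eq:integrands} below are Lipschitz in $a$ on such a set, and the proofs use the data only through the uniform errors of $\hat h$, $\hat F$ and $\hat J$. Theorems~\ref{th:model} and~\ref{th:free} therefore remain true with an additional term $O(\E|\hat\gamma-\gamma|)$, whose constant also depends on $R$ and on the compact set.
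\end{Remark}

\begin{Example}
Let $X=Y\beta_0+KZ\zeta$, where $Y$ and $|Z|$ are standard Pareto with index $\al>2$, the variable $Z$ is symmetric and independent of $Y$, and $\beta_0,\zeta$ are unit vectors with $0<|\ip{\beta_0}\zeta|<1$. This is an inverse model whose noise is as heavy as the signal. The FEPLS direction is $\beta_0$ at every level, and
\[
\chi(\beta_0)=\big(1+|K\ip{\beta_0}\zeta|^\al/2\big)^{-1}
\]
is arbitrarily small for large $K$. In contrast, the projection on $\beta_0-\ip{\beta_0}\zeta\zeta$ is a positive multiple of $Y$. For $R$ large enough, Theorem~\ref{th:model} gives $\E\chi(\hat w)\to1$.
\end{Example}

\begin{Example}
Let $X$ be symmetric and regularly varying in $H$ with $\gamma\le1/2$. Let $Y=\xi\,s_\beta(X)^{1/2}$, where $\beta\in W_2$, $\sigma(\beta)=1$, and $\xi>0$ is independent of $X$ with all moments finite. In this volatility model, every FEPLS tail-moment is zero by symmetry, whereas Theorem~\ref{th:model} applies with $\ell=2$.
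\end{Example}

\subsection{A model-free guarantee}

Model~\eqref{eq:model} is now dropped. The estimator is compared with every reduction whose lower tail is at most $b$ times its upper tail.

\begin{defn}[Admissible reduction]
Fix $b\ge0$ if $\ell=1$, and set $b=0$ if $\ell=2$. An element $\beta\in W_\ell$ is admissible if $|\beta|\le R$, $\sigma(\beta)=1$ and $\int s_\beta(\theta)_-^a\,\dd\Phi\le b$.
\end{defn}

The last requirement is the usual tail balance condition. It is void for $\ell=2$, and it holds with $b=1$ in all directions when $X$ is symmetric. Any reduction with $\chi>0$ is admissible after normalization, for $b$ and $R$ large enough. For $c\in(0,1)$, let
\[
m=m(c):=c-b^{1/a}(1-c)^{1-1/a}.
\]
Set $\Gamma_{a,b}(c):=0$ if $m\le0$, and otherwise
\begin{equation}\label{eq:Gamma}
\Gamma_{a,b}(c):=\min_{0\le\pi\le m}\Big\{\pi+\frac{z_\pi}{\pi+z_\pi+1-c}\Big\},\qquad z_\pi:=\frac{(m-\pi)^a}{(1-\pi)^{a-1}} .
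\end{equation}
A variable equal to $1$ with probability $\pi$, and to $(m-\pi)/(1-\pi)$ otherwise, has mean $m$ and $a$-th moment $\pi+z_\pi$. Hence $m^a\le\pi+z_\pi\le m\le c$. Together with the choices $\pi=m$ and $\pi=0$, this gives
\begin{equation}\label{eq:Gbounds}
m_+^a\le\Gamma_{a,b}(c)\le\min\Big\{m_+,\ \frac{m_+^a}{m_+^a+1-c}\Big\}.
\end{equation}
The function $\Gamma_{a,b}$ is continuous and tends to $1$ as $c\to1$. Besides, $\Gamma_{1,0}(c)=c$.

\begin{theorem}\label{th:free}
There are constants $R_0$ and $C$, depending only on $(a,b)$, with the following property. If $R\ge R_0$ and some admissible $\beta$ satisfies $\chi(\beta)\ge c$, then
\[
\E\chi(\hat w)\ge\Gamma_{a,b}(c)-C\eps_{n,k}.
\]
\end{theorem}

For $\ell=2$, the operator $\hat w$ may have a large rank. A random projection reduces it to a rank that depends neither on $H$ nor on the law of $(X,Y)$.

\begin{Prop}\label{prop:round}
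Let $\gamma\le1/2$ and $w\in W_2$. Let $G_1,\dots,G_r$ be independent centered Gaussian elements of $H$ with covariance $w$. For a constant $C$ depending only on $\gamma$,
\[
\E\chi\Big(\sum_{j=1}^rG_j\otimes G_j\Big)\ge\chi(w)-\frac C{\sqrt r}
\qquad\text{and}\qquad
\E\chi(G_1)\ge\frac{\chi(w)}C ,
\]
where $G_1$ is viewed as a reduction of order one in the second inequality.
\end{Prop}

\section{Optimality among polynomial-time methods}\label{sec-opt}

Theorem~\ref{th:free} leaves a gap between $c$ and $\Gamma_{a,b}(c)$. This gap is now studied in the most favorable situation, where regular variation is exact. A \emph{Pareto model} is a pair $(X,Y)=Z\,(\Theta,V)$ in $\R^d\times\R$, where $\p(Z>t)=t^{-\al}$ for $t\ge1$, and $(\Theta,V)$ is independent of $Z$ with law $\Phi/\Phi(\Sp)$, for a measure $\Phi$ satisfying \eqref{eq:norm}. Such a pair satisfies \eqref{hyp:rv} and \eqref{hyp:ang}, see \ref{sub:hard}.

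\begin{defn}[Best polynomial-time guarantee]
Fix $\gamma$, $b$ and $c$. A polynomial-time method is a randomized algorithm that receives $d$ and $R$, draws independent observations, and returns an element $\hat w\in W_\ell$ in time polynomial in $d+R$. Real numbers are handled to a polynomial number of digits. The method guarantees $x$ if $\E\chi(\hat w)\ge x$ in every Pareto model that has an admissible $\beta$ with $\chi(\beta)\ge c$. The supremum of the guarantees of all such methods is denoted by $\Opt_\ell(c)$.
\end{defn}

The assumption $\mathrm{NP}\ne\mathrm{RP}$ in the main result means that NP-complete problems have no randomized polynomial-time algorithm. The tail-index is taken rational so that powers can be computed.

\begin{theorem}\label{th:main}
Assume $\mathrm{NP}\ne\mathrm{RP}$. Let $\gamma>0$ be rational and $c\in(0,1)$.

\noindent{\rm(i) One direction.} For every $b\ge1$, there is $\kappa>0$ depending only on $(\gamma,b)$ such that
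\[
\begin{array}{cl}
\kappa\,c^{1/(2\gamma)}\le\Opt_1(c)\le(4c)^{1/(2\gamma)}&\quad\text{if }\gamma\le1/2,\\[3pt]
\Opt_1(c)=\Gamma_{1/\gamma,\,b}(c)&\quad\text{if }1/2<\gamma<1,\\[3pt]
\Opt_1(c)=0&\quad\text{if }\gamma\ge1 .
\end{array}
\]
{\rm(ii) Several directions.} One has
\[
\begin{array}{cl}
\Opt_2(c)=\Gamma_{1/(2\gamma),\,0}(c)&\quad\text{if }\gamma\le1/2,\\[3pt]
\Opt_2(c)=0&\quad\text{if }\gamma>1/2 .
\end{array}
\]
The lower bounds are achieved by the methods of Section~\ref{sec-inf} and need no complexity assumption. In {\rm(ii)}, the upper bounds hold whatever the rank, and $O(\eps^{-2})$ directions suffice to come within $\eps$ of $\Opt_2(c)$.
\end{theorem}

\begin{Remark}[Phase transitions]
By \eqref{eq:Gbounds}, a direction with non-negligible tail dependence can be guaranteed if and only if
\[
\gamma\le1/2,\qquad\text{or}\qquad 1/2<\gamma<1\ \text{ and }\ c>b^\gamma(1-c)^{1-\gamma}.
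\]
For $b=1$, the threshold on $c$ is zero up to $\gamma=1/2$. It then jumps to $(\sqrt5-1)/2$, and increases to $1$ as $\gamma\to1$. For several directions, nothing is lost at $\gamma=1/2$, where $\Opt_2(c)=c$, and everything is lost beyond this value.
\end{Remark}

\begin{Remark}[The obstacle is computational]
In a Pareto model, the angles $(\Theta_i,V_i)$ are observed and $\Phi(\Sp)=1/\E V^\al$. Maximizing the empirical version of $T$ over a fine net of $\{|w|\le R\}$ achieves $c-\eps$ for every $\gamma$, by Hoeffding's inequality and a union bound. This takes polynomially many observations, but exponential time. Conversely, the hard instances have finitely many atoms, and they remain hard when $\Phi$ is given to the algorithm.
\end{Remark}

\begin{Remark}[Scope]
The transition in (ii) is not specific to the Euclidean norm of the $r$ projections. By John's theorem, any norm on $\R^r$ is within a factor $\sqrt r$ of a Euclidean one, which changes the tail dependence by a factor of at most $r^{\al/2}$. On the other hand, Theorem~\ref{th:main} is a worst-case statement about methods that return a reduction. It does not concern arbitrary nonlinear predictors, and Theorem~\ref{th:model} shows that the loss disappears under model \eqref{eq:model} in the range \eqref{hyp:range}. The exact value of $\Opt_1(c)$ for $\gamma\le1/2$ is not obtained here.
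\end{Remark}

\appendix
\section{Technical results}\label{sec-proofs}

The population inequalities are established in \ref{sub:prelim} and the sampling error is bounded in \ref{sub:emp}. The results of Section~\ref{sec-inf} are deduced in \ref{sub:cons}, and Theorem~\ref{th:main} is proved in \ref{sub:hard}.

\subsection{Preliminaries}\label{sub:prelim}

Let $t_p$ be the quantile of order $1-p$ of $\|X\|$. Let $\mu$ be the image of $\al r^{-\al-1}\dd r\otimes\Phi$ under the map $(r,\theta,v)\mapsto(x,y)=(r\theta,rv)$.

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
The point $((p/A)^\gamma\omega,(p/B)^\gamma)$ has angle $\vartheta(\omega,A,B)$, and its radius is at least $r$ exactly when $A\wedge B\le pr^{-\al}$. Since $r^{-\al}\Phi_{pr^{-\al}}\to r^{-\al}\Phi$, its law divided by $p$ converges to $\mu$ on sets bounded away from the origin. Next, $\|X\|=t_A$ almost surely. By \eqref{hyp:rv} and monotonicity, $t_A/t_p-(p/A)^\gamma\to0$ uniformly on $\{A\ge\eta p\}$, for any $\eta>0$. The complementary event has probability $\eta p$. Hence, in the same sense,
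\begin{equation}\label{eq:mu}
p^{-1}\,\p\big((X/t_p,(p/B)^\gamma)\in\cdot\big)\longrightarrow\mu .
\end{equation}
The sets $\{\|x\|>1\}$ and $\{y>1\}$ give \eqref{eq:norm}.

The alarm does not depend on the scale of $w$, so let $\sigma(w)=1$. Then $\mu(s_w(x)>z)=z^{-a}$ for $z>0$, whence $q_w(p)\sim t_p^\ell$. It follows that $\chi(w)=\mu(s_w(x)>1,\,y>1)=h(w)=1-F(w)$.

Finally, $h(tw)$ and $F(tw)$ are non-decreasing in $t>0$. Thus $\chi(w)\ge h(w)$ if $\sigma(w)\le1$, and $\chi(w)\ge1-F(w)$ if $\sigma(w)\ge1$.
\end{proof}

Condition \eqref{hyp:range} is assumed until the end of \ref{sub:cons}. The next lemma shows where $\Gamma_{a,b}$ comes from.

\begin{lem}\label{lem:pop}
{\rm(i)} If $\beta$ is admissible and $\chi(\beta)\ge c$, then $J(\beta)\ge m(c)$ and $F(\beta)\le1-c$.

\noindent{\rm(ii)} There are $R_0$ and $C$, depending only on $(a,b)$, such that the following holds for all $\eps>0$. If $J(w)\ge m(c)-\eps$ and $F(w)\le1-c+\eps$, then $T(tw)\ge\Gamma_{a,b}(c)-C\eps$ for some $t\in[0,R_0]$.
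\end{lem}

\begin{proof}
(i) The bound on $F$ follows from Proposition~\ref{prop:chi}. Write $u=u_\beta$. Since $a\ge1$, \eqref{eq:Q} gives $Q(u>0)\ge\E_Q\min(u_+,1)\ge h(\beta)\ge c$. Moreover $\E_Qu_-^a\le b$, so that $\E_Qu_-\le b^{1/a}(1-c)^{1-1/a}$ by H\"older's inequality. Subtracting gives the bound on $J$.

(ii) If $m\le0$, take $t=0$. Let $m>0$, and let $D_0:=\inf_{0<c<1}\{m(c)_+^a+1-c\}$, which is positive because $m(c)\to1$ as $c\to1$. Write $u=u_w$ and set
\[
D:=h(w)+1-c+\eps,\quad t:=D^{-1/a},\quad\pi:=Q(u_+^a>D),\quad z:=\E_Q\big(u_+^a1_{\{u_+^a\le D\}}\big).
\]
Jensen's inequality gives $h(w)\ge(m-\eps)_+^a$. Since $m^a\le(m-\eps)_+^a+a\eps$, one gets $D\ge D_0/a$, that is, $t\le R_0:=(a/D_0)^{1/a}$. Since $D\ge\sigma(w)$, one has $\sigma(tw)\le1$, and therefore
\[
T(tw)=h(tw)=\pi+z/D .
\]
If $\pi\ge m-\eps$, the claim follows from $\Gamma_{a,b}(c)\le m$. Otherwise, H\"older's inequality gives $m-\eps\le J(w)\le\pi+(1-\pi)^{1-1/a}z^{1/a}$. Hence
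\[
z\ge z':=\frac{(m-\eps-\pi)^a}{(1-\pi)^{a-1}},\qquad z_\pi-a\eps\le z'\le z_\pi .
\]
Let $D_\pi:=\pi+z_\pi+1-c\ge D_0$. Using $h(w)\le\pi+z$,
\[
\frac zD\ge\frac{z'}{\pi+z'+1-c+\eps}\ge\frac{z_\pi-a\eps}{D_\pi+\eps}\ge\frac{z_\pi}{D_\pi}-\frac{(a+1)\eps}{D_0}.
\]
The conclusion follows from \eqref{eq:Gamma}.
\end{proof}

Under the index model, the relaxation \eqref{eq:program} loses nothing, because of the following inequality.

\begin{lem}\label{lem:model}
Assume \eqref{eq:model} with $\sigma(\beta)=1$. There is $\lambda\in[0,1]$ such that, for all $w\in W_\ell$,
\[
h(w)-h(\beta)\ge a\{J(w)-J(\beta)\}-\lambda\{F(w)-F(\beta)\}.
\]
\end{lem}

\begin{proof}
If $a=1$, then $\ell=2$ and $J=h$, so that $\lambda=0$ works. Let $a>1$.

The first step is to pass to the limit in \eqref{eq:model}. By Helly's theorem, along some sequence $p\to0$, the functions $z\mapsto\vfi_p(t_p^\ell z)$ converge pointwise to a non-decreasing function $\vfi$. For $z>0$,
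\[
\vfi_p(t_p^\ell z)\,\p(s_\beta(X)>t_p^\ell z)\le\E\vfi_p(s_\beta(X))=p+o(p),
\]
so that $\vfi(z)\le z^a$. Thus $\vfi$ vanishes on $(-\infty,0]$ and is continuous at $0$. Its discontinuities are countable and positive, and $\mu(s_\beta(x)=z)=0$ for $z>0$. By monotonicity, $\vfi_p(t_p^\ell z_p)\to\vfi(z)$ whenever $z_p$ tends to a continuity point $z$. Let $\psi$ be bounded and continuous on $H$, and zero near the origin. Then \eqref{eq:model}, \eqref{eq:mu} and the extended continuous mapping theorem give, for $t=1$,
\begin{equation}\label{eq:cond}
\int\psi(x)1_{\{y^\ell>t\}}\,\dd\mu=\int\psi(x)\,\vfi(s_\beta(x)/t)\,\dd\mu .
\end{equation}
By homogeneity of $\mu$, this holds for all $t>0$. One may replace $\vfi$ by its left-continuous version, so that $t\mapsto\vfi(1/t)$ is the survival function of a variable $\xi\ge0$.

The restriction of $\mu$ to $\{\|x\|>1\}$ is a probability measure. By \eqref{eq:cond}, under this measure $(x,y^\ell)$ has the law of $(x,s_\beta(x)_+\xi)$, with $\xi$ independent of $x$. Let $\Omega:=x/\|x\|$. Integrating out the radius, any continuous function $\Psi$ on $\R\times[0,+\infty)$ which is homogeneous of degree $a$ satisfies
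\begin{equation}\label{eq:rep}
\int_{\{\theta\ne0\}}\Psi(s_w(\theta),v^\ell)\,\dd\Phi=\E\,\Psi\big(s_w(\Omega),s_\beta(\Omega)_+\xi\big).
\end{equation}
In particular, $\E s_\beta(\Omega)_+^a=1$ and $\E\xi^a\le1$.

The second step is a pointwise inequality. Since $\E\xi^{a-1}\le1$, one has $\p(\xi\le1)>0$ and $\E(\xi^{a-1}-1)_+\le\E(1-\xi^{a-1})_+\le\p(\xi\le1)$. Thus
\[
\lambda:=\E(\xi^{a-1}-1)_+/\p(\xi\le1)\in[0,1].
\]
Take $\Psi(z,y):=\min(z_+^a,y^a)-a\min(y^{a-1}z,y^a)+\lambda(z_+^a-y^a)_+$. As $\Psi(0,y)=0$, the left-hand side of \eqref{eq:rep} is $h(w)-aJ(w)+\lambda F(w)$. The right derivative of $\Psi$ in $z$ is
\[
a\big\{\lambda z_+^{a-1}1_{\{y\le z\}}-(y^{a-1}-z_+^{a-1})_+\big\},
\]
which is non-decreasing in $z$. Hence $z\mapsto\E\Psi(z,\xi)$ is convex. Its right derivative at $1$ is zero by the choice of $\lambda$, so it is minimal at $1$. By homogeneity, $\E\Psi(z,s_+\xi)\ge\E\Psi(s,s_+\xi)$ for all $z$ and all $s>0$. This also holds for $s\le0$, since $\Psi(z,0)=\lambda z_+^a$. Conditioning on $\Omega$ in \eqref{eq:rep} shows that $h-aJ+\lambda F$ is minimal at $\beta$.
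\end{proof}

\subsection{Empirical tail-moments}\label{sub:emp}

Let $\Delta$ be the supremum of $|\hat h-h|$, $|\hat F-F|$ and $|\hat J-J|$ over $\{|w|\le R^2\}$.

\begin{lem}\label{lem:emp}
One has $\delta(p)\to0$ as $p\to0$, and $\E\Delta\le C\eps_{n,k}$ with $C$ depending only on $a$.
\end{lem}

\begin{proof}
For $|w|\le R^2$, the three integrands are bounded by $R^{2a}$ and form an equicontinuous family on $\Sp$. Weak convergence is uniform over such families \citep{RangaRao1962}, so that $\delta(p)\to0$.

Let $I_0:=\{i:A_i\wedge B_i\le k/n\}$ and $\tilde\Phi:=k^{-1}\sum_{i\in I_0}\delta_{\vartheta(\omega_i,A_i,B_i)}$. The mean of $\tilde\Phi$ is $\Phi_{k/n}$, and $\E|I_0|\le2k$. Each integrand is an $aR^{2a-2}$-Lipschitz function of $s_w(\theta)\in[-R^2,R^2]$ that vanishes at zero. The score is the inner product of $w$ with $\theta$ or $\theta\otimes\theta$, and the Hilbert--Schmidt norm of $w\in W_2$ is at most its trace. Symmetrization and the contraction principle \citep[Theorem~4.12]{LedouxTalagrand1991} therefore bound the expected uniform difference between the integrals under $\tilde\Phi$ and $\Phi_{k/n}$ by $4aR^{2a}\sqrt{2k}/k$.

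It remains to compare $\hat\Phi$ with $\tilde\Phi$. The sets $\{i:\hat A_i\le k\}$ and $\{i:A_i\le k/n\}$ are nested. The first has $k$ elements, and the size of the second is binomial with mean $k$. The same holds for $B$. The indices selected by only one of the two measures thus number at most $2\sqrt k$ on average, and they contribute at most $2R^{2a}/\sqrt k$.

At the point $\vartheta(\omega,x,y)$, with $x':=1\wedge(y/x)$, $y':=1\wedge(x/y)$ and $s:=s_w(\omega)$, the integrands are
\begin{equation}\label{eq:integrands}
\min(x's_+^a,y'),\qquad(x's_+^a-y')_+,\qquad\min\big(x'^{1/a}y'^{1-1/a}s,\,y'\big).
\end{equation}
They are $R^{2a}$-Lipschitz functions of $\log(x/y)$. Given $(A_i,B_i)$, the variable $\hat A_i-1$ is binomial with parameters $(n-1,A_i)$, so that the conditional mean of $|\hat A_i-nA_i|$ is at most $1+\sqrt{nA_i}$. As $1\wedge|\log t|\le2|t-1|$,
\[
\E\big(1\wedge|\log(\hat A_i/(nA_i))|\ \big|\ A_i,B_i\big)\le4(nA_i)^{-1/2},
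\]
and similarly for $B$. The density of $A\wedge B$ is at most $2$. On average, the indices selected by both measures therefore contribute at most
\[
\frac{CR^{2a}}k\;n\int_0^{k/n}(nx)^{-1/2}\,\dd x=\frac{2CR^{2a}}{\sqrt k}.\qedhere
\]
\end{proof}

\subsection{Consistency}\label{sub:cons}

\begin{proof}[Proof of Theorems~\ref{th:model} and~\ref{th:free}]
By Lemma~\ref{lem:emp}, it suffices to prove the bounds pathwise, with an error $C(\Delta+R^{2a}/k)$. One may assume $\Delta\le1$. Let $f$ be the smallest point of the grid with $f\ge F(\beta)+\Delta$. Then $\beta$ is feasible in the first step, and $w:=\hat w_f$ satisfies
\begin{equation}\label{eq:near}
J(w)\ge J(\beta)-\eps,\qquad F(w)\le F(\beta)+\eps,\qquad\eps:=2\Delta+1/k .
\end{equation}
By \eqref{eq:norm}, $\sigma(w)\le R^a$, so that $t\mapsto T(tw)$ is $aR^{2a}$-Lipschitz on $[0,R]$. Proposition~\ref{prop:chi} and the second step of the estimator give
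\begin{equation}\label{eq:select}
\chi(\hat w)\ge T(\hat w)\ge\max_{0\le t\le R}T(tw)-2\Delta-aR^{2a}/k .
\end{equation}
Theorem~\ref{th:free} follows from \eqref{eq:near}, \eqref{eq:select} and Lemma~\ref{lem:pop}. Under model \eqref{eq:model}, Lemma~\ref{lem:model} and \eqref{eq:near} give $h(w)\ge\chi(\beta)-(a+1)\eps$ and $1-F(w)\ge\chi(\beta)-\eps$. Taking $t=1$ in \eqref{eq:select} proves the first part of Theorem~\ref{th:model}.

The second part is the Neyman--Pearson argument, as in \citet{Verma2024}. Let $\mathcal C_p^*:=\{x:s_\beta(x)>t_p^\ell\}$, so that $\p(X\in\mathcal C_p^*)=p+o(p)$. By monotonicity,
\[
\big\{\vfi_p(s_\beta(X))-\vfi_p(t_p^\ell)\big\}\big\{1_{\mathcal C_p}(X)-1_{\mathcal C_p^*}(X)\big\}\le0 .
\]
Taking expectations and using \eqref{eq:model} yields
\[
\p(X\in\mathcal C_p,\,E_p)\le\p(X\in\mathcal C_p^*,\,E_p)+o(p)=p\chi(\beta)+o(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
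One may assume $\sigma(w)=1$. Let $w_r:=r^{-1}\sum_jG_j\otimes G_j$, and let $N_1,\dots,N_r$ be independent standard Gaussian variables. For each $\theta$, $s_{w_r}(\theta)$ has the law of $s_w(\theta)\,r^{-1}\sum_jN_j^2$. Hence
\[
\E|T(w_r)-T(w)|\le\E\int|s_{w_r}^a-s_w^a|\,\dd\Phi=\E\Big|\Big(\frac1r\sum_{j=1}^rN_j^2\Big)^a-1\Big|\le\frac C{\sqrt r}.
\]
Since $T(w)=\chi(w)$, the first inequality follows from Proposition~\ref{prop:chi}.

Let $M:=20\,\E(N_1)_+^\al\ge1$. Since $\E\sigma(G_1)=M/20$, one has $\p(\sigma(G_1)>M)\le0.05$. For each $\theta$, the event $\{\ip{G_1}\theta\ge s_w(\theta)^{1/2}\}$ has probability at least $\p(N_1\ge1)>0.15$. By Fubini's theorem,
\[
\E\chi(G_1)\ge\E\big(h(G_1)1_{\{\sigma(G_1)\le M\}}\big)/M\ge h(w)/(10M).\qedhere
\]
\end{proof}

\subsection{Optimality}\label{sub:hard}

Say that the pair $(c,c_0)$ is \emph{hard} for the order $\ell$ if the instances of some NP-hard promise problem can be mapped, in polynomial time, to Pareto models with finitely many atoms, in such a way that:
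\begin{itemize}
\item for a yes-instance, some admissible $\beta$ has $\chi(\beta)\ge c$, with $R$ polynomial in the size of the instance;
\item for a no-instance, $\chi(w)\le c_0$ for every $w\in W_\ell$.
\end{itemize}
Then $\Opt_\ell(c)\le c_0$ unless $\mathrm{NP}=\mathrm{RP}$. Indeed, run a method that guarantees $c_0+2\eps$ on simulated observations. On a yes-instance, $\chi(\hat w)\ge c_0+\eps$ with probability at least $\eps$. On a no-instance, $\chi(\hat w)\le c_0$. The two cases can be told apart, since Proposition~\ref{prop:chi} allows one to evaluate $\chi(\hat w)$ within $\eps/4$ in polynomial time.

It is enough to construct a finitely supported measure $\Lambda$ on $\R^d\times[0,+\infty)$ with $\int v^\al\dd\Lambda=1$, and to compute $h$, $F$ and $\sigma$ with $\Lambda$ in place of $\Phi$. To recover $\Phi$, first divide $\theta$ by $K_0:=(\int\|\theta\|^\al\dd\Lambda)^\gamma$ and multiply $w$ by $K_0^\ell$. Then move each atom radially to $\Sp$, multiplying its mass by its radius to the power $\al$. All the integrands are homogeneous of degree $\al$, so their integrals are unchanged. In the constructions below, $K_0$ and $|\beta|$ are polynomially bounded.

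The case $\al<2$ rests on the following lemma. It provides a random vector which has a projection of modulus one when a formula is satisfiable, and only negligible projections at the same cost otherwise. A Rademacher variable is a uniform random sign.

\begin{lem}\label{lem:gadget}
Let $0<\al<2$. There are $\varrho<1$ and an NP-hard promise problem whose instances can be mapped in polynomial time to a symmetric random vector $L$ and a symmetric measure $\nu$, both finitely supported in some $\R^N$, with the following properties. For $j\ge1$, let $L^{(j)}$ be the tensor product of $j$ independent copies of $L$, and let $\nu_j$ be the image of $\nu^{\otimes j}$ under the tensor product.

\noindent{\rm(i)} For a yes-instance, there is $\tau\in\{-1,1\}^N$ such that $\ip{\tau^{\otimes j}}{L^{(j)}}$ is Rademacher and $\int|\ip{\tau^{\otimes j}}\theta|^\al\,\dd\nu_j=1$.

\noindent{\rm(ii)} For a no-instance, $\E|\ip w{L^{(j)}}|^\al\le\varrho^j\int|\ip w\theta|^\al\,\dd\nu_j$ for all $w\in(\R^N)^{\otimes j}$.
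\end{lem}

\begin{proof}
It suffices to treat $j=1$. Then (i) follows by taking products, and (ii) by replacing the factors one at a time, using Fubini's theorem.

By the PCP theorem \citep{ALMSS1998}, there is $\delta_0>0$ such that it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least a fraction $\delta_0$ of the clauses. Encode true and false by $1$ and $-1$. Add a common variable $\tau_0$ and, for each clause with literals $l_1,l_2,l_3$, two new variables $\tau',\tau''$ and the equation
\[
l_1+l_2+l_3+\tau'+\tau''-\tau_0=0 .
\]
When $\tau_0=1$, signs $\tau',\tau''$ solving it exist if and only if the clause is satisfied. The equations are invariant under a global change of sign. Each of them reads $\ip\tau K=0$, where $K$ is a sum of six signed basis vectors of $\R^N$. From now on, $K$ is the vector of a uniformly chosen equation, multiplied by a random sign. For a yes-instance, some sign vector $\tau$ has $\ip\tau K=0$ almost surely. For a no-instance, every sign vector has $|\ip\tau K|\ge2$ with probability at least $\delta_0$.

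Let $L$ be a uniformly chosen term among the six terms of $K$, let $L'$ be an independent copy of $L$, and set
\[
\nu:=2\,\Law\big((L+L')/2\big)+\Law(K),
\]
where $\Law$ denotes the law. Property (i) is immediate.

For (ii), define
\[
D(x,y):=\Big|\frac{x+y}2\Big|^\al+\Big|\frac{x-y}2\Big|^\al-\frac{|x|^\al+|y|^\al}2 .
\]
With $s=(x+y)/2$ and $t=(x-y)/2$, concavity gives
\[
(|x|^\al+|y|^\al)/2\le(s^2+t^2)^{\al/2}\le|s|^\al+|t|^\al .
\]
Since $\al<2$, the last inequality is strict unless $st=0$. Thus $D\ge0$, with equality only if $|x|=|y|$. By homogeneity and compactness, there is $\kappa_0>0$ such that $D(x,y)\ge\kappa_0|x|^\al$ whenever $\big||y|-|x|\big|\ge|x|/6$.

Consider a no-instance and a vector $w$. Put $x=\ip wL$ and $y=\ip w{L'}$, and normalize $w$ so that $\E|x|^\al=1$. By symmetry of $L'$,
\begin{equation}\label{eq:deficit}
\int|\ip w\theta|^\al\,\dd\nu-1=\E D(x,y)+\E|\ip wK|^\al .
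\end{equation}
Let $P(r):=\p\big(\big||y|-r\big|\ge r/6\big)$. Suppose first that $P(r)\ge\delta_0/12$ whenever $r^\al\ge1/2$. Since $\E(|x|^\al1_{\{|x|^\al\ge1/2\}})\ge1/2$,
\[
\E D(x,y)\ge\kappa_0\,\E\big(|x|^\al P(|x|)\big)\ge\kappa_0\delta_0/24 .
\]
Otherwise, $P(r)<\delta_0/12$ for some $r$ with $r^\al\ge1/2$. With probability at least $1-\delta_0/2$, the six terms of $\ip wK$ then have moduli within $r/6$ of $r$. Let $\tau$ be a vector of signs of $w$. With probability at least $\delta_0/2$, one has in addition $|\ip\tau K|\ge2$, and therefore $|\ip wK|\ge2r-r=r$. Hence $\E|\ip wK|^\al\ge\delta_0/4$.

In both cases, \eqref{eq:deficit} is bounded below by a positive constant that depends only on $\al$. This proves (ii).
\end{proof}

The next proof hides all the fluctuations of a good score around a prescribed conditional mean. In a no-instance, only this mean is available, and it is chosen as the worst case of Lemma~\ref{lem:pop}.

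\begin{Prop}\label{prop:heavy}
Let $\al<2$, $b\ge1$, $c\in(0,1)$ and $\eps>0$. Write $\Gamma:=\Gamma_{\al,b}$ if $\al>1$, and $\Gamma:=0$ if $\al\le1$. Then $(c,\Gamma(c)+\eps)$ is hard for $\ell=1$, and $(c,\eps)$ is hard for $\ell=2$.
\end{Prop}

\begin{proof}
Let $\ell=1$. The first step is to choose constants that do not depend on the instance. If $\al>1$, the continuity of $\Gamma$ provides rationals $c'\in(c,1)$ and $\pi,x\in[0,1)$ such that $\bar m:=\pi+(1-\pi)x$ lies in $[m(c'),c')$ and
\begin{equation}\label{eq:choice}
\pi+\frac z{\pi+z+1-c'}\le\Gamma(c)+\frac\eps2,\qquad z:=(1-\pi)x^\al .
\end{equation}
If $\al\le1$, take any rational $c'\in(c,1)$ and $\pi=x=\bar m=z=0$. Next, choose a dyadic number $p_1$ such that $c'':=\pi+(1-\pi)p_1$ lies in $(c\vee\bar m,c')$, and set
\[
y:=\frac{p_1-x}{1-p_1}=\frac{c''-\bar m}{1-c''}>0 .
\]
Then $(1-c'')y^\al=(c''-\bar m)^\al(1-c'')^{1-\al}<b$. Indeed, if $\al>1$, this quantity is less than $(c'-m(c'))^\al(1-c')^{1-\al}=b$; if $\al\le1$, it is less than $1$. Choose a rational $\eta\in(0,c'-c'')$ with $(1-c'')y^\al+\eta\le b$, and let $f:=1-c''-\eta\ge1-c'$.

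For some integer $q$, there is a function $\psi:\{-1,1\}^q\to\{1,-y\}$ equal to $1$ on a fraction $p_1$ of the cube. Its mean is $x$, so that its multilinear expansion reads
\[
\psi(\epsilon)=x+\sum_I\psi_I\prod_{i\in I}\epsilon_i ,
\]
where $I$ runs over the non-empty subsets of $\{1,\dots,q\}$.

The second step is the construction. Let $j$ be a large constant and let $S_1,\dots,S_q$ be independent copies of $L^{(j)}$. The covariate space is the orthogonal sum of a line $\R e$, with $\|e\|=1$, and of one copy $H_I$ of $(\R^N)^{\otimes j|I|}$ for each $I$. Place in $H_I$ the vector $S_I:=\bigotimes_{i\in I}S_i$ and a copy $\nu_I$ of $\nu_{j|I|}$. Define
\[
\Lambda:=\pi\,\delta_{(e,1)}+(1-\pi)\,\Law\Big(xe+\sum_I\psi_IS_I,\,1\Big)+f\,\delta_{(e,0)}+\frac{2\eta}{2^q-1}\sum_I\nu_I\otimes\delta_{0},
\]
where the last factor is the Dirac mass at $v=0$. The dimension and the number of atoms are polynomial.

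For a yes-instance, take $\beta:=e+\sum_I\tau^{\otimes j|I|}$. On the second component of $\Lambda$, its score is $\psi$ evaluated at independent Rademacher variables. The last component contributes $\eta$ to each tail, by symmetry. Therefore
\[
h(\beta)=c'',\qquad F(\beta)=f+\eta=1-c'',\qquad\int s_\beta(\theta)_-^\al\,\dd\Lambda=(1-c'')y^\al+\eta\le b .
\]
Thus $\beta$ is admissible and $\chi(\beta)=c''>c$.

For a no-instance, let $w=w_0e+\sum_Iw_I$ satisfy $\sigma(w)=1$. The last two components give $f\,(w_0)_+^\al\le1$ and $\int|\ip{w_I}\theta|^\al\dd\nu_I\le2^q/\eta$. By Lemma~\ref{lem:gadget}, the variable $\zeta:=\sum_I\psi_I\ip{w_I}{S_I}$ satisfies $\E|\zeta|^\al=o(1)$. Here and below, $o(1)$ refers to $j\to+\infty$ and is uniform in $w$ and in the instance. Since $(w_0)_+$ is bounded,
\[
\E\big|(xw_0+\zeta)_+^\al-x^\al(w_0)_+^\al\big|=o(1).
\]
It follows that
\[
1=\sigma(w)\ge(\pi+z+f)(w_0)_+^\al-o(1),\qquad\chi(w)=h(w)\le\pi+z\,(w_0)_+^\al+o(1).
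\]
By \eqref{eq:choice}, $\chi(w)\le\Gamma(c)+\eps$ for $j$ large enough.

Let now $\ell=2$. Take a rational $\eta\in(0,1-c)$ and $\Lambda:=\Law(L^{(j)},1)+\eta\,\nu_j\otimes\delta_0$. For a yes-instance, the operator $\tau^{\otimes j}\otimes\tau^{\otimes j}$ has $h=1$ and $F=\eta$, hence $\chi\ge1-\eta\ge c$. For a no-instance, let $w\in W_2$ satisfy $\sigma(w)=1$. Apply Lemma~\ref{lem:gadget}(ii) to a centered Gaussian vector with covariance $w$, and take expectations. This gives
\[
\chi(w)\le\E s_w(L^{(j)})^{\al/2}\le\varrho^j\int s_w(\theta)^{\al/2}\,\dd\nu_j\le\varrho^j/\eta ,
\]
which is at most $\eps$ for $j$ large enough.
\end{proof}

The case $\al>2$ uses smooth label cover. An instance consists of a regular graph $(\mathcal V,\mathcal E)$ and, for each edge $e$ and each endpoint $i$ of $e$, a map $P_{e,i}:\{1,\dots,q\}\to\{1,\dots,q'\}$. A labeling $(l_i)_{i\in\mathcal V}$ satisfies $e=\{i,i'\}$ if $P_{e,i}(l_i)=P_{e,i'}(l_{i'})$. The following theorem is due to \citet{GRSW2016}; it is stated in this form in \citet[Section~2]{Briet2017}.

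\begin{lem}[Smooth label cover]\label{lem:slc}
For all $\zeta,\eta>0$, there are integers $q,q'$, an integer $t$ depending only on $\zeta$, and a family of instances on which it is NP-hard to distinguish whether some labeling satisfies all the edges, or every labeling satisfies less than a fraction $\zeta$ of them. These instances have three further properties.

\noindent{\rm(a)} For each vertex $i$ and labels $l\ne l'$, one has $P_{e,i}(l)=P_{e,i}(l')$ for at most a fraction $\eta$ of the edges $e$ containing $i$.

\noindent{\rm(b)} Every fiber of every map $P_{e,i}$ has at most $t$ elements.

\noindent{\rm(c)} Any set containing a fraction $s$ of the vertices spans at least a fraction $s^2/2$ of the edges.
\end{lem}

\begin{Prop}\label{prop:light}
Let $\al>2$, $c\in(0,1)$ and $\eps\in(0,1)$. Then $(c,\Gamma_{\al/2,0}(c)+5\eps)$ is hard for $\ell=2$. For every $b\ge1$, the pair $(c/2,\Gamma_{\al/2,0}(c)+5\eps)$ is hard for $\ell=1$.
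\end{Prop}

\begin{proof}
Choose rationals $\pi\in[0,1)$ and $x\in(0,1)$ such that $c':=\pi+(1-\pi)x\ge c$ and
\begin{equation}\label{eq:choice2}
\pi+\frac z{\pi+z+f}\le\Gamma_{\al/2,0}(c)+\eps,\qquad z:=(1-\pi)x^{\al/2},\quad f:=1-c'.
\end{equation}
Given an instance of Lemma~\ref{lem:slc}, let $(e_{i,l})$ be the canonical basis of $\R^{\mathcal V\times\{1,\dots,q\}}$. Let $\Pi$ be the orthogonal projection whose kernel is spanned by the vectors
\begin{equation}\label{eq:kernel}
\sum_{l:P_{e,i}(l)=o}e_{i,l}-\sum_{l:P_{e,i'}(l)=o}e_{i',l},\qquad e=\{i,i'\}\in\mathcal E,\quad1\le o\le q'.
\end{equation}
Let $i$ be a uniform vertex. Let $\epsilon_1,\dots,\epsilon_q$ be Rademacher variables, and let $\xi_1,\dots,\xi_q$ be symmetric variables in $\{-1,0,1\}$ with $\E\xi_l^2=x$, all of them independent. Set $U:=\sum_l\epsilon_l\Pi e_{i,l}$, $U':=\sum_l\xi_l\Pi e_{i,l}$ and
\[
\Lambda:=\pi\,\Law(U,1)+(1-\pi)\,\Law(U',1)+f\,\Law(U,0).
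\]
If the labeling $(l_i)$ satisfies all the edges, then $\tau:=\sum_ie_{i,l_i}$ is orthogonal to the vectors \eqref{eq:kernel}, so that $\Pi\tau=\tau$. The operator $\tau\otimes\tau$ then has $h=c'$ and $F=1-c'$, hence $\chi=c'\ge c$.

Consider a no-instance and $w\in W_2$ with $\sigma(w)=1$. Let $y_{i,l}:=w^{1/2}\Pi e_{i,l}$ and, for each fixed vertex $i$,
\[
m_i:=\E\Big\|\sum_l\epsilon_ly_{i,l}\Big\|^\al,\qquad m_i':=\E\Big\|\sum_l\xi_ly_{i,l}\Big\|^\al .
\]
The average over $i$ of $(\pi+f)m_i+(1-\pi)m_i'$ is $\sigma(w)=1$. Let $M:=(f\eps)^{-1/\al}$, and call a vertex \emph{large} if $\sum_l\|y_{i,l}\|^2>M^2$. By Jensen's inequality, a large vertex has $m_i\ge M^\al$, so at most a fraction $\eps$ of the vertices are large. Given $\lambda\in(0,1)$, call any other vertex \emph{spread} if $\max_l\|y_{i,l}\|<\lambda$, and \emph{peaked} otherwise.

The first step is to choose $\lambda$, independently of $q$, so that
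\begin{equation}\label{eq:lindeberg}
|m_i'-x^{\al/2}m_i|\le\eps\quad\text{for every spread vertex.}
\end{equation}
Let $\rho:=1\wedge(\al-2)$. For $\|y'\|\le1$, the difference between $\|y+y'\|^\al$ and its second-order Taylor expansion at $y$ is at most $C(1+\|y\|)^\al\|y'\|^{2+\rho}$, where $C$ depends only on $\al$. Following Lindeberg's method, replace $\xi_l$ by $\sqrt x\,\epsilon_l$, one index at a time. These variables are bounded by $1$ and have the same first two moments. By the Khintchine--Kahane inequality, all the intermediate sums have moments of order $\al$ at most $CM^\al$. The total error is thus at most
\[
C(1+M)^\al\sum_l\|y_{i,l}\|^{2+\rho}\le C(1+M)^{\al+2}\lambda^\rho ,
\]
which proves \eqref{eq:lindeberg} for $\lambda$ small enough.

The second step is to show that at most a fraction $\eps$ of the vertices are peaked. This is the decoding argument of \citet{GRSW2016} and \citet{Briet2017}, with vectors in place of scalars. In Lemma~\ref{lem:slc}, take $\zeta:=\eps^2\lambda^4/(64M^4)$, which fixes $t$. Then take $\eta:=\eps^2/(4n_0^2)$, where $n_0:=16t^2M^2/\lambda^2$. For a peaked vertex, the set $\mathcal A_i:=\{l:\|y_{i,l}\|\ge\lambda/(4t)\}$ has at most $n_0$ elements. By (a), at most a fraction $n_0^2\eta=\eps^2/4$ of the edges $e$ have a peaked endpoint $i$ at which $P_{e,i}$ is not injective on $\mathcal A_i$.

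Suppose that more than a fraction $\eps$ of the vertices are peaked. By (c), at least a fraction $\eps^2/4$ of the edges join two peaked vertices with both maps injective on these sets. Let $e=\{i,i'\}$ be such an edge, let $\|y_{i,l}\|\ge\lambda$ and let $o:=P_{e,i}(l)$. By (b), the sum of the vectors $y_{i,\cdot}$ over the fiber of $o$ has norm at least $3\lambda/4$. By \eqref{eq:kernel}, it equals the corresponding sum at $i'$. The fiber at $i'$ contains at most one element of $\mathcal A_{i'}$, and therefore contains a label $l'$ with $\|y_{i',l'}\|\ge\lambda/2$. Now label each peaked vertex uniformly at random among its labels of norm at least $\lambda/2$. There are at most $4M^2/\lambda^2$ of them, so $e$ is satisfied with probability at least $\lambda^4/(16M^4)$. Some labeling thus satisfies a fraction $\zeta$ of the edges, which is a contradiction.

The last step combines the two. Let $\bar m$ be the average over all vertices of $m_i1_{\{i\text{ spread}\}}$. By \eqref{eq:lindeberg}, $1\ge(\pi+z+f)\bar m-\eps$. The integrand of $h$ is at most $1$, and at most a fraction $2\eps$ of the vertices are not spread. Hence
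\[
\chi(w)=h(w)\le\pi+z\bar m+3\eps\le\pi+\frac z{\pi+z+f}+4\eps ,
\]
and \eqref{eq:choice2} proves the claim for $\ell=2$.

For $\ell=1$, the same measure is used; it is invariant under $\theta\mapsto-\theta$. For a yes-instance, $\beta:=2^\gamma\tau$ has $\sigma(\beta)=1$, equal upper and lower tails, and $\chi(\beta)=c'/2$. For a no-instance, a direction $w$ with $\sigma(w)=1$ satisfies $\sigma(w\otimes w)=2$ and $h(w\otimes w)=2h(w)$. Therefore $\chi(w)=h(w\otimes w)/2\le\chi(w\otimes w)$, and the previous bound applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bounds are considered first. For $\al<2$, they follow from Proposition~\ref{prop:heavy}. For $\al>2$, Proposition~\ref{prop:light} gives the bound on $\Opt_2$. With \eqref{eq:Gbounds}, it also gives, for $c\le1/4$,
\[
\Opt_1(c)\le\Gamma_{\al/2,0}(2c)\le\frac{(2c)^{\al/2}}{1-2c}\le(4c)^{\al/2}.
\]
For $c>1/4$, this bound exceeds $1$. For $\al=2$, the one-dimensional model with angular measure $c\,\delta_{(1,1)}+(1-c)(\delta_{(1,0)}+\delta_{(0,1)})$ has $\sup\chi=c$. Hence $\Opt_\ell(c)\le c=\Gamma_{1,0}(c)$ for both orders.

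For the lower bounds, the bias of a Pareto model has to be controlled. Let $M:=\Phi(\Sp)$, which lies in $[1,2]$ by \eqref{eq:norm}. For $t\ge1$, one has $\p(\|X\|>t)=\p(Y>t)=t^{-\al}/M$. Thus $(MA)^{-\gamma}=\|X\|$ when $\|X\|>1$, and both quantities are at most $1$ otherwise. The same holds for $(MB)^{-\gamma}$ and $Y$. It follows that $A\wedge B=Z^{-\al}/M$, and that $\vartheta(\omega,A,B)$ is within distance $1/Z$ of $(\Theta,V)$. For $p\le1/2$, the measure $\Phi_p$ is therefore obtained from $\Phi$ by moving mass over distances at most $(2p)^\gamma$. This proves \eqref{hyp:ang}. Under \eqref{hyp:range}, the integrands are H\"older continuous with constant $CR^{2a}$, so that $\delta(p)\le CR^{2a}p^\rho$, where $C$ and $\rho>0$ depend only on $\gamma$.

Increase $R$ if necessary so that $R\ge R_0$, and take $k=\lfloor\sqrt n\rfloor$. Then $\eps_{n,k}$ is smaller than any prescribed constant for some $n$ polynomial in $R$. Theorem~\ref{th:free} gives $\Opt_1(c)\ge\Gamma_{\al,b}(c)$ for $\al>1$ and $\Opt_2(c)\ge\Gamma_{\al/2,0}(c)$ for $\al\ge2$. The claim on the number of directions follows from the first part of Proposition~\ref{prop:round}.

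Finally, let $\al\ge2$, and let $\beta$ be an admissible direction with $\chi(\beta)\ge c$. Then $h(\beta\otimes\beta)\ge c$ and $1\le\sigma(\beta\otimes\beta)\le1+b$. After normalization, this operator has trace at most $R^2$ and tail dependence at least $c/(1+b)$. Apply the estimator of order two with $R^2$ in place of $R$, and then the second part of Proposition~\ref{prop:round}. By \eqref{eq:Gbounds}, $\Opt_1(c)\ge C^{-1}\{c/(1+b)\}^{\al/2}$, which ends the proof.
\end{proof}

\end{document}
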